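\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{\mathrm{p}}}
\newcommand{\Hac}{\mathcal{H}_{\mathrm{ac}}}
\newcommand{\Hads}{\mathcal{H}_{\mathrm{ads}}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Res}{\mathcal{R}}
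\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal conditions for spectral decomposition]{Optimal conditions for the spectral decomposition of non-self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+CWC$ be a relatively compact perturbation of a self-adjoint operator. Faupin and Frantz proved that the asymptotically disappearing states of $H$ are spanned by generalized eigenvectors, and that $\Hac(H)=\Hp(H^*)^\perp$. They assumed finitely many eigenvalues, finitely many spectral singularities of finite order and, for the second identity, a conjugation satisfying a non-degeneracy condition. We prove the first identity for countably many spectral singularities of subexponential growth, allowing infinitely many eigenvalues. The growth condition is also necessary when $H$ has a bounded perturbation determinant. We prove the second identity without conjugation or non-degeneracy. For Schr\"odinger operators we find the exact threshold in every dimension: given a regular weight $p$, either identity holds for all complex potentials $V=\mathcal{O}(e^{-p(|x|)})$ if and only if $\int^\infty p(r)r^{-3/2}\dd r=\infty$. The same condition decides whether all these operators have finitely many eigenvalues. The counterexamples are smooth, radial and dissipative.
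\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behavior for large times of the solutions of
\begin{equation*}
i\partial_t\varphi=H\varphi
\end{equation*}
when $H$ is not self-adjoint. The example to keep in mind is $H=-\Delta+V(x)$ with a complex potential. If $\im V\le0$, as in the optical model of nuclear physics, the decrease of $\|e^{-itH}\varphi\|^2$ is the probability that the particle has been absorbed. Generalized eigenvectors with eigenvalues in the lower half-plane are absorbed with probability one. The question of when they account for all such states goes back to Davies \cite{Da}.

Faupin and Frantz \cite{FF} studied operators $H=H_0+CWC$ where $H_0$ is self-adjoint and satisfies the limiting absorption principle
\begin{equation}\label{eq:LAP}
\sup_{z\in\C\setminus\R}\big\|C(H_0-z)^{-1}C\big\|<\infty.
\end{equation}
Their results on spectral subspaces \cite[Theorems 3.2 and 3.3]{FF} are the identities
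\begin{align}
\Hads^\pm(H)&=\Hp^\pm(H),\label{eq:ads}\\
\Hac(H)&=\Hp(H^*)^\perp.\label{eq:ac}
\end{align}
Here $\Hads^\pm(H)$ is the space of states that disappear as $t\to\pm\infty$, $\Hac(H)$ is the absolutely continuous subspace, and the other spaces are spanned by generalized eigenvectors. They assume that $H$ has finitely many eigenvalues and finitely many \emph{spectral singularities}, all of finite order. For \eqref{eq:ac} they also require a conjugation $J$ with $JH=H^*J$ such that $\langle Ju,v\rangle$ is non-degenerate on the generalized eigenspaces of embedded eigenvalues, and they expect \eqref{eq:ac} to fail in the degenerate case. They deduce both identities for compactly supported potentials in $\R^3$, the second under the non-degeneracy condition. The dissipative case of \eqref{eq:ads} had been obtained by Faupin and Fr\"ohlich \cite{FaFr}. The framework has since been used for wave operators \cite{Fr}, Levinson's theorem \cite{AFR} and the spectral shift function \cite{BFN}.

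We determine how far \eqref{eq:ads} and \eqref{eq:ac} extend. First, \eqref{eq:ads} holds if the spectral singularities on one side of the real axis form a countable set and the resolvent grows \emph{subexponentially} at each of them, under a weak condition at infinity. Eigenvalues may accumulate on the real axis. If there is a bounded perturbation determinant, subexponential growth is also necessary. Next, \eqref{eq:ac} holds for isolated singularities of finite order, with no conjugation and no condition on the generalized eigenspaces. In particular it is true in the degenerate case. In both results, the conditions on the set of singularities and on the growth at these points are optimal.

Finally, we consider all complex potentials on $\R^d$, $d\ge1$, with $V(x)=\mathcal{O}(e^{-p(|x|)})$ for a given regular weight $p$. Each of the two identities holds throughout this class if and only if
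\begin{equation}\label{eq:div}
\int_1^\infty\frac{p(r)}{r^{3/2}}\dd r=\infty.
\end{equation}
Thus both hold if $V=\mathcal{O}(\exp(-|x|^{1/2}/\log|x|))$. For any $s>1$, both fail for some dissipative $V=\mathcal{O}(\exp(-|x|^{1/2}/\log^s|x|))$.

Several older lines of work are close to ours. Pavlov \cite{Pa1} proved that the number of eigenvalues is finite if $V=\mathcal{O}(e^{-c|x|^{1/2}})$ on the half-line, with a similar result in $\R^3$. He showed by examples on the half-line that the exponent $1/2$ cannot be lowered. The use of quasi-analyticity in this context is his idea. Condition \eqref{eq:div} is the quasi-analyticity condition of Carleson \cite{Ca} and Korenblum \cite{Ko} for holomorphic functions in a disc. Quantitative bounds on the number of eigenvalues are given in \cite{FLS} for exponentially decaying potentials in odd dimensions, and in \cite{BFV} for Jacobi matrices. Accumulation of eigenvalues in any dimension, for slowly decaying potentials, is shown in \cite{Bo}. To reach \eqref{eq:div} in all dimensions, we have to treat the logarithmic branch point at zero energy for even $d$, and to build dissipative examples at the critical rate of decay.

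For dissipative operators, the link between singular inner factors and incompleteness of generalized eigenvectors is a classical part of the functional model \cite{SNF}; see \cite{Pa2,St} for Schr\"odinger operators. Singular subspaces of non-dissipative operators were studied by Naboko \cite{Na}. Romanov \cite{Ro} showed that their duality with absolutely continuous subspaces can fail for general compact perturbations. Our condition for \eqref{eq:ads} is a relative of the theorems of Atzmon \cite{At} and Zarrabi \cite{Za} on contractions with one-point or countable spectrum.

The setting is described in Section \ref{sec:setting} and the results are stated in Section \ref{sec:results}.

\medskip

\emph{Notation.} Scalar products are linear in the second argument, and $\C^\pm:=\{\pm\im z>0\}$. We write $\Res_A(z):=(A-z)^{-1}$, $\Res:=\Res_H$ and $\Res_0:=\Res_{H_0}$. The Hardy spaces of a disc or half-plane $\Omega$ are denoted by $\Ha^2(\Omega)$ and $\Ha^\infty(\Omega)$. The letter $\cc$ stands for positive constants that may change from line to line.

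\section{Abstract setting}\label{sec:setting}

\subsection{The model}

On a separable complex Hilbert space $\Hi$, let
\begin{equation}\label{eq:H}
H=H_0+V,\qquad V=CWC.
\end{equation}
Throughout, $H_0$ is self-adjoint, $W$ is bounded, and $C\ge0$ is bounded, injective and relatively compact with respect to $H_0$. We do not assume \eqref{eq:LAP} unless we say so. The operator $-iH$ generates a strongly continuous group, and $\|\Res(z)\|\le(|\im z|-\|V\|)^{-1}$ for $|\im z|>\|V\|$. Outside $\sigma(H_0)$, the spectrum of $H$ consists of isolated eigenvalues of finite algebraic multiplicity. They are the points where $1+C\Res_0(z)CW$ is not invertible.

On $\rho(H)\cap\rho(H_0)$ we set $Z:=(1+C\Res_0CW)^{-1}=1-C\Res CW$. The resolvent equation gives
\begin{equation}\label{eq:res}
\Res=\Res_0-\Res_0CWZC\Res_0,\qquad C\Res=ZC\Res_0,\qquad \Res C=\Res_0C(1-WC\Res C).
\end{equation}
Since $|\im z|\,\|C\Res_0(z)\|^2\le\|C\Res_0(z)C\|$, it follows that
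\begin{equation}\label{eq:unw}
|\im z|\,\|\Res(z)\|\le1+\|W\|\,\|C\Res_0(z)C\|\,\|Z(z)\|.
\end{equation}

\subsection{Spectral subspaces}

Let $\Hp(H)$ be the closed span of all generalized eigenvectors of $H$. Let $\Hp^\pm(H)$ and $\Hi_{\mathrm b}(H)$ be the closed spans of those with eigenvalue in $\C^\mp$ and in $\R$, respectively. As in \cite{FF}, we set
\begin{equation*}
\Hads^\pm(H):=\Big\{u\in\Hi,\ \lim_{t\to\pm\infty}\|e^{-itH}u\|=0\Big\}^{\mathrm{cl}},
\end{equation*}
and $\Hac(H)$ is the closure of
\begin{equation*}
\mathcal M(H):=\Big\{u\in\Hi,\ \sup_{\|v\|\le1}\int_\R|\langle v,e^{-itH}u\rangle|^2\dd t<\infty\Big\}.
\end{equation*}
We shall study these spaces through the functions
\begin{equation*}
f_{v,u}(z):=\langle v,\Res(z)u\rangle,\qquad z\in\rho(H)\setminus\R.
\end{equation*}

\subsection{Regular spectral points and spectral singularities}

\begin{definition}
A point $\lambda\in\R$ is outgoing/incoming regular if, for some $r>0$, the half-disc $\{z\in\C^\pm,\,|z-\lambda|<r\}$ lies in $\rho(H)$ and both $C\Res_0C$ and $C\Res C$ are bounded on it. The other real points form the closed set $\Sigma_\pm$ of outgoing/incoming spectral singularities. We put $\Sigma:=\Sigma_+\cup\Sigma_-$.
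\end{definition}

This variant of the definition in \cite{FF} counts real discrete eigenvalues as singularities. It also counts the points where $C\Res_0C$ is unbounded, such as $0$ for the Laplacian in dimensions one and two. To measure the strength of a singularity, let
\begin{equation*}
M_\pm(\lambda,r):=\sup\big\{|\im z|\,\|\Res(z)\|,\ z\in\C^\pm,\ |z-\lambda|=r\big\},
\end{equation*}
where $\|\Res(z)\|=\infty$ for $z\in\sigma(H)$.

\begin{definition}
A point $\lambda\in\Sigma_\pm$ is subexponential if $\liminf_{r\to0}r\log^+M_\pm(\lambda,r)=0$. A point $\lambda\in\Sigma$ has finite order if $\|\Res(z)\|\le\cc|\im z|^{-N}$ for some $N$ and all non-real $z$ near $\lambda$.
\end{definition}

The first notion only involves a sequence of half-circles, so it allows eigenvalues to accumulate at $\lambda$.

\section{Assumptions and main results}\label{sec:results}

\subsection{Hypotheses}

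At infinity we shall only need bounds of the form
\begin{equation}\label{eq:inf}
\liminf_{r\to\infty}r^{-1}\log^+\log^+M(r)=0.
\end{equation}
They hold for $M=M_+(0,\cdot)+M_-(0,\cdot)$ if $H_0$ is bounded, or if $\|C\Res_0(z)C\|\to0$ as $|z|\to\infty$. The following three hypotheses will be used separately.

\begin{assumption}[Subexponential singularities]\label{h1}
The set $\Sigma_-$ is at most countable, its points are subexponential, and $M=M_-(0,\cdot)$ satisfies \eqref{eq:inf}.
\end{assumption}

\begin{assumption}[Singularities of finite order]\label{h2}
The set $\Sigma$ has no accumulation point in $\R$, its points have finite order, and $M=M_+(0,\cdot)+M_-(0,\cdot)$ satisfies \eqref{eq:inf}.
\end{assumption}

\begin{assumption}[Determinant]\label{h3}
The bound \eqref{eq:LAP} holds, and there is $D\in\Ha^\infty(\C^-)$, $D\not\equiv0$, such that $D(z)C\Res(z)C$ is bounded on $\C^-\cap\rho(H)$.
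\end{assumption}

Hypothesis \ref{h3} holds if $C\Res_0(z)C$ is uniformly bounded in a Schatten class $\mathfrak S_m$. One takes $D=\det_m(1+C\Res_0CW)$ and applies Carleman's inequality \cite[Section XI.9]{DS}. This covers $-\Delta+V$ in $\R^3$ with $V=\mathcal O(\langle x\rangle^{-\sigma})$, $\sigma>2$.

Hypotheses 1--3 of \cite{FF} consist of \eqref{eq:LAP}, the finiteness of the number of eigenvalues and singularities, and a bound on $\|C\Res(z)CW\|$ by the modulus of a rational function. By \eqref{eq:unw} they imply our Hypotheses \ref{h1} and \ref{h2}. Here we understand the rational bound to hold for all non-real $z\in\rho(H)$. It is displayed in \cite{FF} only for $\re z\in\sigma_{\mathrm{ess}}(H)$ and small $|\im z|$, but the contour argument there also needs bounds beyond thresholds and on large circles. Remark \ref{rk:reading} shows that some such reading is necessary.

\subsection{Main results}

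We state the first theorem for $t\to+\infty$. Replacing $H$ by $-H$ gives the version for $t\to-\infty$, which involves $\Sigma_+$ and $M_+$.

\begin{theorem}\label{thm:ads}
\leavevmode
\begin{enumerate}
\item If Hypothesis \ref{h1} holds, then $\Hads^+(H)=\Hp^+(H)$.
\item Suppose that Hypothesis \ref{h3} holds and that $\Sigma_-$ is at most countable. Then $\Hads^+(H)=\Hp^+(H)$ if and only if every point of $\Sigma_-$ is subexponential.
\end{enumerate}
\end{theorem}

Nothing is assumed here about outgoing singularities.

\begin{theorem}\label{thm:ac}
\leavevmode
\begin{enumerate}
\item If $\Sigma$ has Lebesgue measure zero, then $v\in\Hac(H)^\perp$ if and only if $f_{v,u}$ extends holomorphically across $\R\setminus\Sigma$ for every $u\in\Hi$.
\item If Hypothesis \ref{h2} holds, then $\Hac(H)=\Hp(H^*)^\perp$.
\end{enumerate}
\end{theorem}

Part (i) is a duality statement of the kind discussed in \cite{Ro}. It applies to every short-range complex potential, since $\Sigma$ is then a null set \cite[Theorem 1.8.3]{Ya}.

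The next proposition shows that the conditions on $\Sigma_-$ and $\Sigma$ in Hypotheses \ref{h1} and \ref{h2} cannot be relaxed. We make no such claim for \eqref{eq:inf}.

\begin{proposition}\label{prop:opt}
In each of the following cases there is a bounded operator \eqref{eq:H} which satisfies \eqref{eq:LAP} and has the stated properties.
\begin{enumerate}
\item Given $a>0$: $\Sigma\subset\{0\}$, $M_-(0,r)\le2e^{a/r}$, $H$ has no eigenvalue, and $\Hads^+(H)\ne\{0\}$.
\item Given an uncountable closed set $E\subset\R$: $\Sigma\subset E$, all points of $\Sigma_-$ are subexponential, $H$ has no eigenvalue, and $\Hads^+(H)\ne\{0\}$.
\item Given $m:(0,1]\to[1,\infty)$ with $\lim_{r\to0}r^Nm(r)=\infty$ for all $N$: $\Sigma\subset\{0\}$, $M_\pm(0,r)\le2m(r)$, and \eqref{eq:ac} fails.
\item Given a closed set $E\subset\R$ with an accumulation point: $\Sigma\subset E$, all points of $\Sigma$ have finite order, and \eqref{eq:ac} fails.
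\end{enumerate}
\end{proposition}

\subsection{Application to Schr\"odinger operators}

We call $p:(0,\infty)\to(0,\infty)$ a \emph{regular weight} if $p(r)/r$ is non-increasing and $p(r)/r^\alpha$ is non-decreasing for some $\alpha>0$. Only large $r$ matter, as $p$ can be made linear on a bounded interval. Let
\begin{equation*}
\mathcal V_p:=\big\{V:\R^d\to\C,\ e^{p(|x|)}V\in L^\infty(\R^d)\big\},\qquad H=-\Delta+V\ \text{ on }L^2(\R^d).
\end{equation*}

\begin{theorem}\label{thm:schr}
Let $d\ge1$ and let $p$ be a regular weight. The following are equivalent:
\begin{enumerate}
\item $\int_1^\infty p(r)r^{-3/2}\dd r=\infty$;
\item $\Hads^\pm(H)=\Hp^\pm(H)$ for all $V\in\mathcal V_p$;
\item $\Hac(H)=\Hp(H^*)^\perp$ for all $V\in\mathcal V_p$;
\item $H$ has finitely many eigenvalues for all $V\in\mathcal V_p$.
\end{enumerate}
If the integral diverges, then $\dim\Hp(H)<\infty$ and $H$ has finitely many spectral singularities, all of finite order. If it converges, then each of (ii), (iii), (iv) fails for a smooth radial potential whose imaginary part is non-positive and compactly supported.
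\end{theorem}

\begin{remark}
Assume \eqref{eq:div} and $V\in\mathcal V_p$. By Theorem \ref{thm:schr} and linear algebra, the decomposition
\begin{equation*}
L^2(\R^d)=\Hac(H)\oplus\Hads^+(H)\oplus\Hads^-(H)\oplus\Hi_{\mathrm b}(H)
\end{equation*}
holds if and only if the form $\int uv$ is non-degenerate on $\Hp(H)$. So the non-degeneracy condition of \cite{FF} is needed for the direct sum, although not for \eqref{eq:ac}.

The degenerate case does occur. In $\R^5$, take a smooth, radial, nowhere vanishing complex function $\psi$ with $\psi=|x|^{-3}$ for $|x|\ge1$ and $\int\psi^2=0$. Then $V=\Delta\psi/\psi$ has compact support and $H\psi=0$. A radial solution of $Hu=\psi$ equals $(2|x|)^{-1}+a+b|x|^{-3}$ for $|x|\ge1$, so it is not in $L^2$. Hence the radial part of any generalized eigenvector at $0$ is a multiple of $\psi$, and $\int\psi u=0$ for all $u\in\Hp(H)$. By \eqref{eq:ac}, the eigenvector $\psi$ belongs to $\Hac(H)$.
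\end{remark}

\subsection{Organisation of the paper and ingredients of the proof}

The proofs in \cite{FF} rest on a spectral resolution formula regularized by a rational function. We argue instead that, for suitable $u$ and $v$, the function $f_{v,u}$ has no jump at regular points and only removable singularities, so that it vanishes. The tools are gathered in Section \ref{sec:sing}, and Theorems \ref{thm:ads} and \ref{thm:ac} are proved in Section \ref{sec:sub}.

Theorem \ref{thm:schr} is proved in Section \ref{sec:schr}. For the positive part, we treat the momentum $k$ and the function $k^2\log k$ as independent complex variables. For the counterexamples, we find a potential for which the stationary equation has a purely incoming solution whose momentum is an \emph{operator}, prescribed in advance. Proposition \ref{prop:opt} is proved in the appendix.

\section{Spectral singularities}\label{sec:sing}

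\subsection{Estimates at regular points}

\begin{lemma}\label{lm:reg}
Let $I$ be a compact interval disjoint from $\Sigma_\pm$. For small $\eps>0$, $z=\lambda\pm i\eps$ and $u\in\Hi$, we have $\sup_{\lambda\in I}\eps\|\Res(z)\|\le\cc$ and
\begin{equation*}
\int_I\big(\eps\|\Res(z)u\|^2+\eps\|\Res(z)^*u\|^2+\|C\Res(z)^*u\|^2\big)\dd\lambda\le\cc\|u\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
By compactness, $C\Res_0C$ and $C\Res C$ are bounded on $I'\pm i(0,\eps_0)$ for some $\eps_0>0$ and some interval $I'$ containing $I$ in its interior. The first bound is then \eqref{eq:unw}. The operator $C\mathbf 1_{I'}(H_0)$ is $H_0$-smooth in the sense of Kato \cite[Theorems XIII.25 and XIII.30]{RS}, and $\Res_0(z)\mathbf 1_{\R\setminus I'}(H_0)$ is bounded for $\re z\in I$. Therefore
\begin{equation*}
\int_I\big(\|C\Res_0(z)u\|^2+\|C\Res_0(\bar z)u\|^2\big)\dd\lambda\le\cc\|u\|^2.
\end{equation*}
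We also have $\eps\int_\R\|\Res_0(z)u\|^2\dd\lambda=\pi\|u\|^2$ and $\eps\|\Res_0(z)C\|^2\le\cc$ for $\lambda\in I$. Inserting these bounds in \eqref{eq:res} and its adjoint gives the result.
\end{proof}

We shall use the following facts \cite[Theorems 3.1.11 and 3.1.12]{Ho}. Let $I$ be a bounded open interval, and let $f$ be holomorphic on both rectangles $I\pm i(0,\eps_0)$, with $|f(z)|\le A/|\im z|$. Then $f(\cdot+i\eps)-f(\cdot-i\eps)$ converges to a distribution $[f]$ on $I$, the \emph{jump} of $f$, and $|[f](\chi)|\le\cc A\|\chi\|_{C^2}$. The function $f$ extends holomorphically across $I$ if and only if $[f]=0$.

\subsection{Isolated singularities}

The following application of the maximum principle is a standard device.

\begin{lemma}\label{lm:ann}
Let $\lambda\in\R$ and let $f$ be holomorphic near the annulus $a\le|z-\lambda|\le b$. Suppose that $|\im z|^N|f(z)|$ is bounded by $A$ on the inner circle and by $B$ on the outer one. Then $|f(z)|\le8^N\max(Aa^{-N},Bb^{-N})$ for $2a\le|z-\lambda|\le b/2$.
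\end{lemma}

\begin{proof}
Let $\lambda=0$ and $q(z)=(1-a^2/z^2)(1-z^2/b^2)$. On both circles $|q(z)|\le4|\im z|/|z|$, while $|q|\ge9/16$ on the smaller annulus. Apply the maximum principle to $q^Nf$.
\end{proof}

\begin{lemma}\label{lm:entire}
Suppose that $f_{v,u}$ extends to an entire function and that $|\im z|\,|f_{v,u}(z)|\le M(|z|)$, where $M$ satisfies \eqref{eq:inf}. Then $\langle v,u\rangle=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:ann}, there are $r_n\to\infty$ such that $\log^+|f_{v,u}|\le e^{o(r_n)}$ on $|z|\le r_n/2$. The function is bounded outside the strip $|\im z|<\|V\|+1$. In the intersection of this strip with $|z|<r_n/2$, the harmonic measure of the two arcs at a fixed point is $\mathcal O(e^{-\cc r_n})$. By the two-constants theorem, $f_{v,u}$ is bounded in the strip too, hence constant. Since $-iyf_{v,u}(iy)\to\langle v,u\rangle$ as $y\to\infty$, both this constant and $\langle v,u\rangle$ vanish.
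\end{proof}

\subsection{Singular inner factors}

For a non-zero $D\in\Ha^\infty(\Omega)$, we write $D=BSO$ for its factorization into a Blaschke product, a singular inner function and an outer function \cite{Ga}.

\begin{lemma}\label{lm:inner}
Let $\Omega$ be $\C^-$ or a disc in $\C^-$, let $D=BSO\in\Ha^\infty(\Omega)$ and let $v\in\Hi$. If $w\mapsto Df_{v,w}$ is a bounded map from $\Hi$ to $\Ha^2(\Omega)$, then it maps $\Hp(H)$ into $S\Ha^2(\Omega)$.
\end{lemma}

\begin{proof}
If $w$ is a generalized eigenvector, then $f_{v,w}$ is rational. It is thus zero or a quotient of two bounded functions without singular factor, and $S$ divides $Df_{v,w}$ by uniqueness of the factorization. The subspace $S\Ha^2(\Omega)$ is closed.
\end{proof}

We shall also use Hayman's theorem \cite{Ha}. If $F\in\Ha^\infty(\C^+)$ and $F\not\equiv0$, then
\begin{equation}\label{eq:Hay}
\log|F(\zeta)|=-a\im\zeta+o(|\zeta|),
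\end{equation}
uniformly in $\arg\zeta\in(0,\pi)$, as $|\zeta|\to\infty$ outside a set of finite logarithmic measure. Here $a\ge0$ is the mass at infinity of the singular factor of $F$.

\section{Spectral subspaces}\label{sec:sub}

\subsection{Proof of Theorem \ref{thm:ads}}

Suppose that $u(t):=e^{-itH}u\to0$ as $t\to+\infty$. Then $f_{v,u}$ extends holomorphically to $\C^+$ by
\begin{equation}\label{eq:Lap}
f_{v,u}(z)=i\int_0^\infty e^{itz}\langle v,u(t)\rangle\dd t,
\end{equation}
and
\begin{equation}\label{eq:up}
\sup_{z\in\C^+}\im z\,|f_{v,u}(z)|<\infty,\qquad\lim_{\eps\to0^+}\eps f_{v,u}(\lambda+i\eps)=0\quad\text{for all }\lambda\in\R.
\end{equation}

\begin{lemma}\label{lm:jump}
For such $u$ and any $v\in\Hi$, the function $f_{v,u}$ extends holomorphically across $\R\setminus\Sigma_-$.
\end{lemma}

\begin{proof}
For $z\in\rho(H)$ and $T>0$, differentiating $e^{itz}\Res(z)u(t)$ gives
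\begin{equation*}
\Res(z)u=i\int_0^Te^{itz}u(t)\dd t+e^{iTz}\Res(z)u(T).
\end{equation*}
Let $\chi$ be a test function supported in a compact interval disjoint from $\Sigma_-$, and put $\hat\chi(t)=\int e^{it\lambda}\chi(\lambda)\dd\lambda$. Taking $z=\lambda-i\eps$ and $T=1/\eps$, we get
\begin{align*}
\int\chi(\lambda)\big(f_{v,u}(\bar z)-f_{v,u}(z)\big)\dd\lambda
&=i\int_0^\infty\hat\chi(t)\big(e^{-\eps t}-\mathbf 1_{t<T}e^{\eps t}\big)\langle v,u(t)\rangle\dd t\\
&\quad-\int e^{1+i\lambda/\eps}\chi(\lambda)\langle v,\Res(z)u(T)\rangle\dd\lambda.
\end{align*}
The first term tends to $0$ with $\eps$ by dominated convergence. After an integration by parts, the second is bounded by
\begin{equation*}
\cc\,\eps\int_{\supp\chi}\big(\|v\|+\|\Res(z)^*v\|\big)\|\Res(z)u(T)\|\dd\lambda\le\cc\|v\|\,\|u(T)\|,
\end{equation*}
where we used Lemma \ref{lm:reg}. This also tends to $0$, so $[f_{v,u}](\chi)=0$.
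\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ads}(i)]
Generalized eigenvectors with eigenvalue in $\C^-$ decay exponentially, so $\Hp^+(H)\subset\Hads^+(H)$. Conversely, let $u(t)\to0$ and $v\perp\Hp^+(H)$. We have to show that $\langle v,u\rangle=0$. The function $f=f_{v,u}$ is holomorphic in $\C^+$. It is also holomorphic in $\C^-$, because the principal parts of $\Res(z)u$ there take values in $\Hp^+(H)$. Let $E$ be the closed set of real points across which $f$ does not extend. By Lemma \ref{lm:jump}, $E\subset\Sigma_-$.

Suppose that $E$ is not empty. Being closed and at most countable, it has an isolated point $\lambda$. Write the principal part of the Laurent series of $f$ at $\lambda$ as $g(\zeta)$, where $\zeta=(\lambda-z)^{-1}$, $g$ is entire and $g(0)=0$. Since $\im z=\im\zeta/|\zeta|^2$, \eqref{eq:up} gives
\begin{equation*}
|g(\zeta)|\le\cc|\zeta|^2\quad\text{for }\im\zeta\ge1,\qquad g(iy)=o(y)\quad\text{as }y\to+\infty.
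\end{equation*}
As $\lambda$ is subexponential, \eqref{eq:up} and Lemma \ref{lm:ann} provide $r_n\to0$ such that $\log^+|f|=o(1/r_n)$ uniformly on $|z-\lambda|=2r_n$. Hence $\liminf_{R\to\infty}R^{-1}\log^+\max_{|\zeta|=R}|g|=0$. By the Phragm\'en--Lindel\"of principle, $g(\zeta)/(\zeta-2i)^2$ is bounded in the half-plane $\im\zeta\le1$. Thus $g$ is a polynomial, and $g(iy)=o(y)$ forces $g=0$. This contradicts $\lambda\in E$.

Therefore $f$ is entire, and Lemma \ref{lm:entire} applies with $M=\cc(1+M_-(0,\cdot))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ads}(ii)]
By \eqref{eq:unw}, $|\im z|\,\|\Res(z)\|\le\cc/|D(z)|$ in $\C^-$. So \eqref{eq:Hay} shows that $M_-(0,\cdot)$ satisfies \eqref{eq:inf}, and sufficiency follows from (i).

Assume now that $\Hads^+(H)\subset\Hp(H)$. Write $D=BSO$ and let $\psi(z)=O(z)/(z-i)$, an outer function in $\Ha^2(\C^-)$. By \eqref{eq:LAP} and Kato smoothness, $v\mapsto C\Res_0(\cdot)v$ is bounded from $\Hi$ to $\Ha^2(\C^\pm;\Hi)$. Hence
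\begin{equation*}
\langle v,Qy\rangle:=\frac1{2\pi i}\int_\R\langle C\Res_0(\lambda+i0)v,y(\lambda)\rangle\dd\lambda
\end{equation*}
defines a bounded operator $Q:L^2(\R;\Hi)\to\Hi$. It satisfies $Q=QP_+$, where $P_+$ is the orthogonal projection onto $\Ha^2(\C^+;\Hi)$.

Fix $x\in\Hi$. Since $|O|=|D|$ almost everywhere on $\R$, the boundary values of $\psi(z)(1-WC\Res(z)C)x$ from $\C^-$ define a function $y\in L^2(\R;\Hi)$. By \eqref{eq:res}, the integrand above is then $\psi(\lambda)f_{v,Cx}(\lambda-i0)$. Put $w=Qy$, and replace $v$ by $\Res(z)^*v$. The first resolvent equation and Cauchy's formula for $\psi$ give
\begin{equation}\label{eq:w}
\Res(z)w=Q\Big(\frac{y}{\cdot-z}\Big)+\mathbf 1_{\C^-}(z)\,\psi(z)\Res(z)Cx,\qquad z\in\rho(H)\setminus\R.
\end{equation}
Taking $z\in\C^+$ and using the uniqueness of Laplace transforms, we find $e^{-itH}w=Q(e^{-it\lambda}y)$ for $t\ge0$. This tends to $0$ as $t\to+\infty$, because $P_+(e^{-it\lambda}y)\to0$. By assumption, $w\in\Hp(H)$.

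Let $x'\in\Hi$. The identity $C\Res=ZC\Res_0$ shows that Lemma \ref{lm:inner} applies with $v=Cx'$, so $Df_{Cx',w}\in S\Ha^2(\C^-)$. The function $z\mapsto\langle Cx',Q(y/(\cdot-z))\rangle$ is the Cauchy integral of an $L^2$ function, so it lies in $\Ha^2(\C^-)$. It follows from \eqref{eq:w} that $\psi Df_{Cx',Cx}\in S\Ha^2(\C^-)$. As $\psi$ is outer, $S$ divides the bounded function $Df_{Cx',Cx}$. Division by $S$ preserves the supremum norm, and $x,x'$ are arbitrary. Hence $BO\,C\Res C$ is bounded, and
\begin{equation*}
|\im z|\,\|\Res(z)\|\le\cc/|B(z)O(z)|,\qquad z\in\C^-.
\end{equation*}
For $\lambda\in\R$, the function $F(\zeta)=(BO)(\lambda+1/\zeta)$ has no singular factor. So \eqref{eq:Hay} holds with $a=0$, and $\liminf_{r\to0}r\log^+M_-(\lambda,r)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac}}

\begin{proof}[Proof of (i)]
The first half of the argument is a local form of the Plancherel estimate in \cite{FF}. Let $\chi$ be a test function supported in the interior of a compact interval $I$ disjoint from $\Sigma$. By Lemma \ref{lm:reg}, the formula $\langle v,E(\chi)u\rangle:=[f_{v,u}](\chi)$ defines an operator with $\|E(\chi)\|\le\cc\|\chi\|_{C^2}$. For $v\in\mathcal D(H^*)$ we have $f_{H^*v,u}(z)=\langle v,u\rangle+zf_{v,u}(z)$. Hence $HE(\chi)=E(\lambda\chi)$. Differentiating in $t$, we deduce that $e^{-itH}E(\chi)=E(e^{-it\lambda}\chi)$.

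By Lemma \ref{lm:reg} again, the jump of $f_{v,Cx}(z)=\langle C\Res(z)^*v,x\rangle$ is a function $j\in L^2(I)$ of norm at most $\cc\|v\|\|x\|$. Since
\begin{equation*}
\langle v,e^{-itH}E(\chi)Cx\rangle=\int e^{-it\lambda}\chi(\lambda)j(\lambda)\dd\lambda,
\end{equation*}
Plancherel's theorem gives $E(\chi)Cx\in\mathcal M(H)$. The range of $C$ is dense, so $\Ran E(\chi)\subset\Hac(H)$. Thus, if $v\perp\Hac(H)$, all the jumps $[f_{v,u}]$ vanish on $\R\setminus\Sigma$.

Conversely, assume that these jumps vanish, and let $u\in\mathcal M(H)$. Then $g(t)=\langle v,e^{-itH}u\rangle$ is continuous and belongs to $L^2(\R)$. By \eqref{eq:Lap} and its analogue in $\C^-$, the jump of $f_{v,u}$ is $i\int_\R e^{it\lambda}g(t)\dd t$. This $L^2$ function vanishes outside the null set $\Sigma$. Hence $g=0$ and $\langle v,u\rangle=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
If $v$ is a generalized eigenvector of $H^*$, then $\langle v,e^{-itH}u\rangle$ is a polynomial times an exponential. It lies in $L^2(\R)$ only if it vanishes. Hence $\Hp(H^*)\perp\Hac(H)$. It remains to show that $\langle v,u\rangle=0$ whenever $v\perp\Hac(H)$ and $u\perp\Hp(H^*)$. By Lemma \ref{lm:entire}, it suffices to prove that $f_{v,u}$ is entire.

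If $\Pi$ is the Riesz projection of a non-real eigenvalue, then $\Ran\Pi^*\subset\Hp(H^*)$, so $\Pi u=0$. Thus $f_{v,u}$ is holomorphic in $\C\setminus\R$, and by (i) in $\C\setminus\Sigma$.

Let $\lambda\in\Sigma$. For all $w\in\Hi$, the function $f_{v,w}$ is holomorphic in a fixed punctured disc around $\lambda$, and is bounded there by $\cc\|w\||\im z|^{-N}$. Lemma \ref{lm:ann} with $a=|z-\lambda|/2$ gives $|f_{v,w}(z)|\le\cc\|w\||z-\lambda|^{-N}$ near $\lambda$. So there are vectors $v_n$, $n\ge0$, with $v_N=0$ and
\begin{equation*}
\langle v_n,w\rangle=\operatorname{res}_{z=\lambda}\,(z-\lambda)^nf_{v,w}(z),\qquad w\in\Hi.
\end{equation*}
For $w\in\mathcal D(H)$ we have $f_{v,(H-\lambda)w}=\langle v,w\rangle+(z-\lambda)f_{v,w}$, and therefore $\langle v_n,(H-\lambda)w\rangle=\langle v_{n+1},w\rangle$. This means that $(H^*-\lambda)v_n=v_{n+1}$, so every $v_n$ belongs to $\Hp(H^*)$. Hence $\langle v_n,u\rangle=0$ for all $n$, and the singularity of $f_{v,u}$ at $\lambda$ is removable.
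\end{proof}

\section{Schr\"odinger operators: proof of Theorem \ref{thm:schr}}\label{sec:schr}

A regular weight is continuous, increasing and subadditive. Setting $p_j:=p(2^j)$, we have $2^\alpha p_j\le p_{j+1}\le2p_j$. For $V\in\mathcal V_p$ we take $H_0=-\Delta$, $C=e^{-p(|x|)/2}$ and $W=e^{p(|x|)}V$. Note that $C(x)C(y)\le e^{-p(|x-y|)/2}$.

\subsection{A local determinant}\label{ss:det}

Fix $k_0\in\R$. Let $\ell(k):=k^2\log k$, with $-\pi/2<\arg k<3\pi/2$. We use a radius $\epsilon>0$ so small that $|\ell(k)|\le|k|$ for $|k|<\epsilon$. We also use radii $\varrho_j:=\theta2^{-j}p_j$, $j\ge0$, where $0<\theta\le1/8$ is chosen after $\epsilon$ so that $\varrho_j<\epsilon$. They satisfy $\varrho_j/2\le\varrho_{j+1}\le\varrho_j$. Put
\begin{align*}
U_j&:=\{|k-k_0|<\epsilon,\ \im k>-\varrho_j\}\setminus(k_0-i[0,\infty)),\\
B_j&:=\{(k,l)\in\C^2,\ |k-k_0|<\varrho_j,\ |l|<\varrho_j\},
\end{align*}
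and $U:=\{|k-k_0|<\epsilon,\ \im k>0\}$.

\begin{lemma}\label{lm:det}
For small $\epsilon$ there is a bounded holomorphic function $f\not\equiv0$ on $U$ such that $k^2\in\rho(H)$ whenever $f(k)\ne0$, and
\begin{equation}\label{eq:Cramer}
\|Z(k^2)\|\le\cc|k|^{-N}|f(k)|^{-1}
\end{equation}
for some $N$. Moreover, for all large $j$ there are holomorphic functions $f_j$ on $U_j$ and $F_j$ on $B_j$, bounded uniformly in $j$, such that:
\begin{enumerate}
\item $f_j\to f$ on $U$, and $f_j(k)=F_j(k,\ell(k-k_0))$ for $k\in U_j$ with $|k-k_0|<\varrho_j$;
\item $|f_{j+1}-f_j|\le\cc e^{-p_j/8}$ on $U_{j+1}$, and $|F_{j+1}-F_j|\le\cc e^{-p_j/8}$ on $B_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\Res_0(k^2)$ is $G_k(|x-y|)$, where $G_k(r)=\frac i4(\frac k{2\pi r})^\nu H^{(1)}_\nu(kr)$ and $\nu=d/2-1$. If $k_0=0$, let $\vartheta(k)=i/(2k)$ for $d=1$ and $\vartheta(k)=-(2\pi)^{-1}\log k$ for $d=2$. In all other cases let $\vartheta=0$. We claim that
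\begin{equation*}
G_k(r)-\vartheta(k)=G^1_k(r)+\ell(k-k_0)G^2_k(r),
\end{equation*}
where $G^1,G^2$ are holomorphic in $|k-k_0|<\epsilon$ and, with $g(r)=\cc r^{1-d}(1+r)^L$ for some $L$,
\begin{equation}\label{eq:G}
|G^1_k(r)|+|G^2_k(r)|\le g(r)e^{2|k-k_0|r},\qquad|G_k(r)-\vartheta(k)|\le g(r)e^{r\max(0,-\im k)}.
\end{equation}
For $k_0\ne0$, take $G^2=0$ and use the standard bounds on Hankel functions. For $k_0=0$ and $d=1$, use $G_k(r)=ie^{ikr}/(2k)$. For $k_0=0$ and $d\ge2$, the series for $H^{(1)}_\nu$ gives
\begin{equation*}
G_k(r)=r^{2-d}E_1(kr)+k^{d-2}E_2(kr)\log(kr).
\end{equation*}
Here $E_1,E_2$ are entire of exponential type at most $1$, $E_2$ is even, $E_2=0$ for odd $d$, and $E_2(0)=-1/(2\pi)$ for $d=2$. This yields the decomposition and the first bound, hence the second bound for $|k|r\le1$. For $|k|r\ge1$, the second bound follows from $|\vartheta(k)|\le\cc r$ and from $|H^{(1)}_\nu(\zeta)|\le\cc|\zeta|^{-1/2}e^{-\im\zeta}$, valid for $|\zeta|\ge1$ and $-\pi/2\le\arg\zeta\le3\pi/2$.

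Let $K_j(k)$ be the operator with kernel
\begin{equation*}
C(x)\big(G_k(|x-y|)-\vartheta(k)\big)\mathbf 1_{|x-y|\le2^j}\,C(y)W(y).
\end{equation*}
Define $\tilde K_j(k,l)$ in the same way from $G^1_k+lG^2_k$. For $r\le2^j$ we have $2\varrho_jr\le p(r)/4$. By \eqref{eq:G}, the two kernels are therefore bounded by $\cc\,g(|x-y|)e^{-p(|x-y|)/4}$ on $U_j$ and $B_j$, respectively. By Young's inequality, $K_j$ and $\tilde K_j$ satisfy the estimates (ii) in operator norm. On $U$,
\begin{equation*}
K_j(k)\to K(k):=C\Res_0(k^2)CW-\vartheta(k)P,
\end{equation*}
where $P$ has kernel $C(x)C(y)W(y)$ and rank at most one.

By dominated convergence, $K$, $K_j$ and $\tilde K_j$ tend in norm to the same compact operator $K_*$ as $j\to\infty$, $k\to k_0$ and $l\to0$ within their domains. Choose $A$ of finite rank with $\|K_*-A\|\le1/4$. For small $\epsilon$ and large $j$, all these operators lie in the ball of radius $1/2$ around $A$. We can then write
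\begin{equation*}
1+C\Res_0(k^2)CW=(1+Y)(1+K-A),\qquad Y:=(A+\vartheta P)(1+K-A)^{-1}.
\end{equation*}
Set $f(k):=k^2\det(1+Y(k))$. The range of $Y$ lies in a fixed finite-dimensional space, so Cramer's rule gives \eqref{eq:Cramer}. The zeros of $f$ correspond to discrete eigenvalues of $H$, so $f\not\equiv0$.

Since $P$ has rank at most one, $f=k^2d_0(K)+k^2\vartheta(k)d_1(K)$, where $d_0,d_1$ are bounded, Lipschitz and holomorphic on the ball. Also $k^2\vartheta(k)$ equals $0$, $ik/2$ or $-\ell(k)/(2\pi)$. We obtain $f_j$ by replacing $K$ with $K_j$ in this formula. We obtain $F_j$ by replacing $K$ with $\tilde K_j$ and $\ell(k)$ with $l$.
\end{proof}

\subsection{The case of a divergent integral}

\begin{lemma}\label{lm:qa}
If \eqref{eq:div} holds, then $|f(k)|\ge\cc|k-k_0|^N$ for some $N$ and all $k\in U$ near $k_0$.
\end{lemma}

\begin{proof}
We only use Lemma \ref{lm:det}(i), (ii), the uniform bounds and $f\not\equiv0$, so we may translate $k_0$ to $0$. Let $a_{\gamma,j}$, with $\gamma=(\gamma_1,\gamma_2)$, be the Taylor coefficients of $F_j$ at the origin. Cauchy's inequalities give
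\begin{equation}\label{eq:coef}
|a_{\gamma,j}|\le\cc\varrho_j^{-|\gamma|},\qquad|a_{\gamma,j+1}-a_{\gamma,j}|\le\cc e^{-p_j/8}\varrho_{j+1}^{-|\gamma|}.
\end{equation}
In particular $a_{\gamma,j}$ has a limit $a_\gamma$. For $k\in U$ and every $n$,
\begin{equation*}
\Big|f_{j+1}(k)-f_j(k)-\sum_{|\gamma|<n}(a_{\gamma,j+1}-a_{\gamma,j})k^{\gamma_1}\ell(k)^{\gamma_2}\Big|\le\cc_ne^{-p_j/8}\Big(\frac{|k|}{\varrho_{j+1}}\Big)^n.
\end{equation*}
This is Taylor's formula if $|k|\le\varrho_{j+1}/2$, and otherwise each term satisfies the bound separately. Summing over $j$, we get
\begin{equation}\label{eq:exp}
f(k)=\sum_{|\gamma|<n}a_\gamma k^{\gamma_1+2\gamma_2}(\log k)^{\gamma_2}+\mathcal O(|k|^n).
\end{equation}
If some $a_\gamma\ne0$, then $f(k)=k^N(Q(\log k)+o(1))$ for some $N$ and some non-zero polynomial $Q$, and the lemma follows. We assume that all $a_\gamma$ vanish and derive the contradiction $f\equiv0$.

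Summing \eqref{eq:coef} from $j$ to infinity gives
\begin{equation*}
|a_{\gamma,j}|\varrho_j^{|\gamma|}\le\cc\sum_{n\ge0}2^{(n+1)|\gamma|}\exp(-2^{\alpha n}p_j/8).
\end{equation*}
For a small $\eta>0$ depending on $\alpha$, this is at most $\cc e^{-p_j/16}$ whenever $|\gamma|\le\eta p_j$. For the other $\gamma$ we use the first bound in \eqref{eq:coef}. Summing the Taylor series of $F_j$, we find $\beta>0$ such that
\begin{equation}\label{eq:small}
|f_j(k)|\le\cc e^{-\beta p_j}\qquad\text{for }k\in U_j,\ |k|\le\varrho_j/2.
\end{equation}

Now put $k=i\epsilon(1-\zeta)/4$ and expand $f=\sum_mb_m\zeta^m$ in $|\zeta|<1$. Given a large $m$, choose $j$ with $2^j\le m<2^{j+1}$. Replacing $f$ by $f_j$ changes $b_m$ by $\mathcal O(e^{-p_j/8})$. In Cauchy's formula for the coefficient of $f_j$, move the contour to the circle $|\zeta|=1+2\varrho_j/\epsilon$ together with both sides of the slit $[1,1+2\varrho_j/\epsilon]$. The circle contributes $\mathcal O((1+2\varrho_j/\epsilon)^{-m})$, where $m\varrho_j\ge\theta p_j$. The slit is controlled by \eqref{eq:small}. After decreasing $\beta$, we obtain
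\begin{equation*}
|b_m|\le\cc e^{-2\beta p(m)}.
\end{equation*}

The last step is the classical one behind the theorem of Carleson and Korenblum. The series is smooth on the closed disc, and by \eqref{eq:exp} it vanishes to infinite order at $\zeta=1$. So $\sum_mb_mm^n=0$ for all $n\ge0$. For $n\ge1$, define $r_n$ by $p(r_n)=n$. Since $p(xr_n)\ge x^\alpha n$ for $x\ge1$, we have $m^ne^{-\beta p(m)}\le(\cc r_n)^n$. Thus $s_n:=\sum_m|b_m|m^n\le(\cc r_n)^n$, while
\begin{equation*}
\sum_{n\ge1}r_n^{-1/2}=\frac12\int_0^\infty\lfloor p(r)\rfloor r^{-3/2}\dd r=\infty.
\end{equation*}
By Carleman's criterion \cite{Ak}, a positive measure on $[0,\infty)$ with moments at most $s_n$, where $\sum s_n^{-1/(2n)}=\infty$, is the only such measure with these moments. The positive and negative parts of $\sum_m(\re b_m)\delta_m$ have the same moments, so they are equal, hence zero. The same holds for $\im b_m$. Therefore $f\equiv0$.
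\end{proof}

\begin{proof}[Proof that (i) implies (ii), (iii) and (iv) in Theorem \ref{thm:schr}]
We have $\|C\Res_0(z)C\|\le\cc|z|^{-1/2}$ on $\C\setminus[0,\infty)$, by \eqref{eq:G} for bounded $z$ and by Agmon's estimate \cite{Ag} for large $z$. Hence $Z(z)$ is bounded for large $|z|$. By Lemmas \ref{lm:det} and \ref{lm:qa} at $k_0=\pm\sqrt\lambda$, every $\lambda\ge0$ has a neighborhood in which $Z(z)$ exists for $z\notin[0,\infty)$ and is $\mathcal O(|z-\lambda|^{-N})$ for some $N$. By compactness, the discrete spectrum and $\Sigma$ are finite.

By \eqref{eq:unw}, $M_\pm(0,r)$ is bounded for large $r$, and $M_\pm(\lambda,r)$ grows at most like a power of $1/r$ for $\lambda\ge0$. The latter is also true for $\lambda<0$, where $\Res$ has at most a pole. So Hypothesis \ref{h2} holds, and Hypothesis \ref{h1} holds for both $H$ and $-H$. Theorems \ref{thm:ads} and \ref{thm:ac} give (ii) and (iii).

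Finally, let $Hu=\lambda u$ with $\lambda\ge0$ and $u\ne0$. As $H_0$ has no eigenvalue,
\begin{equation*}
(1+C\Res_0(\lambda+i\eps)CW)Cu=-i\eps C\Res_0(\lambda+i\eps)u\to0.
\end{equation*}
Hence $Z(\lambda+i\eps)$ is unbounded and $\lambda\in\Sigma$, which proves (iv). The same limit shows that $(1+K_*)Cu\in\Ran P$, with $k_0=\sqrt\lambda$. Since $K_*$ is compact, the eigenspace has finite dimension. Jordan chains have bounded length because $\lambda$ has finite order. Thus $\dim\Hp(H)<\infty$.
\end{proof}

\subsection{The case of a convergent integral}

Assume now that \eqref{eq:div} fails. Then $\sum2^{-n/2}p_{n+1}<\infty$. Choose $c_n\ge2^{n/4}$ with $c_n/p_{n+1}\to\infty$ and $\sum2^{-n/2}c_n<\infty$, and set
\begin{equation*}
\tilde p(t):=\sum_{n\ge0}c_n\min(1,2^{-n}t),\qquad\omega:=e^{\tilde p}.
\end{equation*}
The function $\tilde p$ is increasing and concave with $\tilde p(0)=0$, so $\omega(s+t)\le\omega(s)\omega(t)$. Moreover $\int_0^\infty\tilde p(t)t^{-3/2}\dd t<\infty$, and $(t/2)^{1/4}\le\tilde p(t)\le\cc\sqrt t$ for $t\ge1$. Since $\tilde p/p\to\infty$ and $\tilde p(2\delta r)\ge2\delta\tilde p(r)$,
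\begin{equation}\label{eq:decay}
\omega(2\delta r)^{-1}=\mathcal O(e^{-p(r)})\qquad\text{for each }\delta\in(0,1/2).
\end{equation}

Let $X$ be the Banach space of continuous functions $\phi$ on $[0,\infty)$ with $\phi/\omega\to0$ at infinity, normed by $\sup|\phi|/\omega$. The translations $\tau_t\phi=\phi(\cdot+t)$, $t\ge0$, satisfy $\|\tau_t\|\le\omega(t)$. Consider two subspaces of $X$:
\begin{itemize}
\item $\mathcal F_1$, the entire functions $\phi$ that are bounded on $[0,\infty)$ and such that $\phi(s^2)$ has exponential type at most $1$;
\item $\mathcal F_2$, the span of the functions $e^{-2^{-j}t}$, $j\ge1$.
\end{itemize}
Both are invariant under $\tau_t$ and under differentiation, the first by Bernstein's inequality. Let $\mathcal E_1,\mathcal E_2$ be their closures in $X$.

\begin{lemma}\label{lm:E}
On $\mathcal E_1$ and on $\mathcal E_2$, differentiation extends to a bounded operator $\partial$, and $\tau_t=e^{t\partial}$. On $\mathcal E_1$ we have $\|\partial^n\|\le(\cc/n)^n$ for $n\ge1$.
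\end{lemma}

\begin{proof}
Let $\phi$ be entire, with $\phi(s^2)$ of exponential type at most $1$ and $|\phi|\le\omega^2$ on $[0,\infty)$. The Poisson majorization \cite[Theorem 6.5.4]{Boas} gives
\begin{equation*}
\log|\phi(s^2)|\le|\im s|+\frac1\pi\int_\R\frac{2\tilde p(x^2)\,|\im s|}{|x-s|^2}\dd x\le\cc|s|,\qquad|s|\ge1,\ s\notin\R.
\end{equation*}
For the last inequality, use $\tilde p(x^2)\le\cc|s|$ on $|x|\le2|s|$, and $\int_1^\infty\tilde p(x^2)x^{-2}\dd x<\infty$ on the rest. Cauchy's inequality on the circle of radius $n^2$ then yields
\begin{equation}\label{eq:der}
|\phi^{(n)}(0)|\le n!\,n^{-2n}e^{\cc n}\le(\cc/n)^n.
\end{equation}
For $\phi\in\mathcal F_1$, we apply this to a multiple of $\tau_t\phi$ and obtain $\|\phi^{(n)}\|\le(\cc/n)^n\|\phi\|$.

For $\mathcal F_2$, let $\mathcal I\phi(t)=\int_0^t\phi$ and $\Lambda=\prod_{j\ge1}(1+2^{-j}\mathcal I)=\sum_ne_n\mathcal I^n$. Here $e_n=\prod_{j=1}^n(2^j-1)^{-1}\le2^{-n(n-1)/2}$. So $\sum e_nt^n/n!$ is entire of order zero, and is at most $\cc\,\omega(t)$ for $t\ge0$. Hence $|\Lambda\phi|\le\cc\|\phi\|\omega^2$. Since $(1+2^{-j}\mathcal I)e^{-2^{-j}t}=1$, the Taylor coefficients of $\Lambda e^{-2^{-j}t}$ lie between $0$ and $e_n/n!$. Thus $\Lambda\phi$ has order zero for all $\phi\in\mathcal F_2$, and \eqref{eq:der} gives
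\begin{equation*}
|\phi'(0)+\phi(0)|=|(\Lambda\phi)'(0)|\le\cc\|\phi\|.
\end{equation*}
Applying this to $\tau_t\phi$, we get $\|\phi'\|\le\cc\|\phi\|$.

In both cases $\tau_t=e^{t\partial}$ holds on $\mathcal F_i$ by Taylor's formula, and on $\mathcal E_i$ by density.
\end{proof}

Let $\mathcal E$ be $\mathcal E_1$ or $\mathcal E_2$. Let $\mathcal B$ be the commutative Banach algebra of operators on $\mathcal E$ generated by $1$ and $\partial$. For small $\delta>0$, we use as momentum the element
\begin{equation*}
\kappa:=1+i\delta\partial\in\mathcal B,\qquad\text{so that}\quad e^{-i\kappa r}=e^{-ir}\tau_{\delta r}.
\end{equation*}

\begin{proposition}\label{prop:pot}
For small $\delta>0$, there are a smooth radial $V\in\mathcal V_p$ and a smooth radial $\Phi:\R^d\to\mathcal B$ such that $\im V$ is non-positive, compactly supported and not identically zero, and
\begin{equation*}
(-\Delta+V)\Phi=\kappa^2\Phi,\qquad\Phi(0)=1,\qquad\|\Phi(x)\phi\|\le\cc\langle x\rangle^{-\frac{d-1}2}\|\tau_{\delta|x|}\phi\|\quad(\phi\in\mathcal E).
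\end{equation*}
\end{proposition}

\begin{proof}
We construct $V=V_0+q$, with $V_0$ supported in the unit ball and $q$ real and supported far away. Constants are independent of $\delta$.

\emph{Step 1: an incoming singularity at energy $1$.} Examples of this kind appear in \cite{Wa}. Let $h_\pm(r)=e^{\pm ir}a_\pm(r)$ be the Riccati--Hankel solutions of
\begin{equation*}
-h''+\tfrac14(d-1)(d-3)r^{-2}h=h.
\end{equation*}
The functions $a_\pm$ are holomorphic in $\re r>0$, with $a_\pm(r)=1+\mathcal O(1/|r|)$ for $|r|\ge1/2$. On $(0,\infty)$ we have $h_+=\overline{h_-}$ and $h_-h_+'-h_-'h_+=2i$. Hence $r^{-(d-1)/2}h_-(r)=\sigma e^{i\varphi}$ with $\sigma>0$ and $r^{d-1}\sigma^2\varphi'=-1$.

Modify $\sigma$ smoothly in $r<1$ so that it stays positive and is constant near $0$. Modify $\varphi$ there so that $r^{d-1}\sigma^2\varphi'=-\chi$, where $\chi$ is smooth, non-decreasing, zero near $0$ and equal to $1$ for $r\ge1$. Put $\psi=\sigma e^{i\varphi}$ and $V_0:=1+\Delta\psi/\psi$. Then $V_0$ is smooth, radial and supported in the unit ball, and $\im V_0=-r^{1-d}\chi'/\sigma^2\le0$.

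Let $\Phi_0(k,r)$ be the smooth radial solution of $(-\Delta+V_0)\Phi_0=k^2\Phi_0$ with $\Phi_0(k,0)=1$. It is entire in $k$, and $\Phi_0(1,\cdot)$ is a multiple of $\psi$. So, for $k$ near $1$,
\begin{equation}\label{eq:core}
r^{\frac{d-1}2}\Phi_0(k,r)=A(k)\big(h_-(kr)+b(k)h_+(kr)\big),\qquad r\ge1,
\end{equation}
with $A$, $b$ holomorphic and $b(1)=0$. We substitute $\kappa$ for $k$ by the holomorphic functional calculus. Then $\|b(\kappa)\|\le\cc\delta$, and $\mathbf a_\pm(r):=a_\pm(\kappa r)$ satisfies $\|\mathbf a_\pm(r)-1\|\le\cc/r$ for $r\ge1$.

\emph{Step 2: a surjective linear map.} Let $\mathfrak M$ be the Banach space of complex measures on $[0,\infty)$ with $\|\mu\|:=\int\omega\dd|\mu|<\infty$. Let $Y\in\mathcal B$. By the Hahn--Banach and Riesz theorems, there is $\mu\in\mathfrak M$ with $\|\mu\|\le\|Y\|$ and $(Y\phi)(0)=\int\phi\dd\mu$ for all $\phi\in\mathcal E$. Since $Y$ commutes with translations, $Y=\int\tau_t\dd\mu(t)$.

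Fix a smooth $\eta\ge0$ with integral $1$, supported in $(1,2)$ and so close to $3/2$ that $\int\eta(t)\tau_t\dd t$ is invertible in $\mathcal B$. For $\mu\in\mathfrak M$, let $g=\eta*\mu$ and
\begin{equation*}
L\mu:=\int g(t)\tau_t\dd t=\int\eta(t)\tau_t\dd t\int\tau_t\dd\mu(t).
\end{equation*}
There is thus a constant $c_0$ such that every $Y\in\mathcal B$ equals $L\mu$ for some $\mu$ with $\|\mu\|\le c_0\|Y\|$. The function $g$ is smooth and supported in $[1,\infty)$, and
\begin{equation}\label{eq:g}
\sup|g|\omega+\int(|g|+|g'|)\omega\dd t\le\cc\|\mu\|.
\end{equation}
We associate with $\mu$ the real function
\begin{equation*}
q(r):=4\delta\re\big(e^{2ir}g(2\delta r)\big).
\end{equation*}
It is supported in $r\ge1/(2\delta)$ and satisfies $\int|q(r)|\omega(2\delta r)\dd r\le\cc\|\mu\|$. By \eqref{eq:decay} and \eqref{eq:g}, $V=V_0+q(|x|)$ belongs to $\mathcal V_p$. A change of variables gives
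\begin{equation}\label{eq:lin}
\int e^{-2i\kappa s}q(s)\dd s-L\mu=\int e^{-2it/\delta}\,\overline{g(t)}\,\tau_t\dd t.
\end{equation}
Integrating by parts, we see that the right side has norm at most $\cc\delta\|\mu\|$.

\emph{Step 3: the incoming solution.} For $r\ge1$, consider the equation
\begin{equation*}
m(r)=\mathbf a_-(r)+\frac1{2i\kappa}\int_r^\infty\big(\mathbf a_-(r)\mathbf a_+(s)-e^{-2i\kappa(s-r)}\mathbf a_+(r)\mathbf a_-(s)\big)q(s)m(s)\dd s.
\end{equation*}
The bracket has norm at most $\cc\,\omega(2\delta s)$. If $\|\mu\|\le\epsilon$ with $\epsilon$ small, the Neumann series gives a bounded continuous $\mathcal B$-valued solution $m$. In the supremum norm, $m$ is a Lipschitz function of $\mu$, uniformly in $\delta$, and $m=\mathbf a_-$ for $\mu=0$. By variation of constants, $\Psi(r):=e^{-i\kappa r}m(r)$ solves
\begin{equation*}
-\Psi''+\big(\tfrac14(d-1)(d-3)r^{-2}+q\big)\Psi=\kappa^2\Psi.
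\end{equation*}
For $1\le r\le1/(2\delta)$ we have $\Psi(r)=A_-h_-(\kappa r)+A_+h_+(\kappa r)$, where
\begin{equation*}
A_-=1+\frac1{2i\kappa}\int\mathbf a_+qm\dd s,\qquad A_+=-\frac1{2i\kappa}\int e^{-2i\kappa s}\mathbf a_-qm\dd s.
\end{equation*}
For small $\epsilon$, the element $A_-$ is invertible.

\emph{Step 4: matching.} In view of \eqref{eq:core}, we look for a zero of $F(\mu):=2i\kappa\,(b(\kappa)A_--A_+)$. Explicitly,
\begin{equation*}
F(\mu)=2i\kappa b(\kappa)+\int e^{-2i\kappa s}q\dd s+\int\big(e^{-2i\kappa s}(\mathbf a_-m-1)+b(\kappa)\mathbf a_+m\big)q\dd s.
\end{equation*}
For $s\ge1/(2\delta)$ we have $\|\mathbf a_-m-1\|\le\cc(\delta+\epsilon)$. Together with \eqref{eq:lin}, this shows that $F-L$ has Lipschitz constant at most $\cc(\delta+\epsilon)$ on the ball $\|\mu\|\le\epsilon$. Also $\|F(0)\|\le\cc\delta$. Choose $\epsilon$, and then $\delta$, so small that the Lipschitz constant is at most $1/(2c_0)$ and $\|F(0)\|\le\epsilon/(2c_0)$.

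We now use the iteration of Graves \cite{Gr}. Let $\mu_0=0$, and choose $\mu_{n+1}$ with
\begin{equation*}
L(\mu_{n+1}-\mu_n)=-F(\mu_n),\qquad\|\mu_{n+1}-\mu_n\|\le c_0\|F(\mu_n)\|.
\end{equation*}
Then $F(\mu_{n+1})=(F-L)(\mu_{n+1})-(F-L)(\mu_n)$ has norm at most $\|F(\mu_n)\|/2$. By induction the $\mu_n$ stay in the ball, and they converge to a zero $\mu$ of $F$.

For this $\mu$, the functions $\Phi_0(\kappa,r)$ and $r^{-(d-1)/2}A(\kappa)A_-^{-1}\Psi(r)$ agree on $[1,1/(2\delta)]$. Gluing them defines $\Phi$. The stated bound follows from $\Psi(r)=e^{-ir}m(r)\tau_{\delta r}$ for $r\ge1$, and from the invertibility of $\tau_{\delta r}$ for $r\le1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:schr}]
Let $V$ and $\Phi$ be given by Proposition \ref{prop:pot}, and let $\phi\in\mathcal E$ with $\phi(t)=\mathcal O(1/t)$. For $Y\in\mathcal B$, set $u_Y(x):=(Y\Phi(x)\phi)(0)$. Then $|u_Y(x)|\le\cc\|Y\|\langle x\rangle^{-(d+1)/2}$, where $\cc$ may now depend on $\delta$ and $\phi$. Hence
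\begin{equation}\label{eq:inter}
\|u_Y\|_{L^2}\le\cc\|Y\|,\qquad u_Y\in\mathcal D(H),\qquad Hu_Y=u_{\kappa^2Y}.
\end{equation}
Let $u$ be the function obtained for $Y=1$. It satisfies $u(0)=\phi(0)$.

\emph{Failure of (iv).} Take $\mathcal E=\mathcal E_2$ and $\phi=e^{-2^{-j}t}$. Then $u\ne0$ and $Hu=(1-i\delta2^{-j})^2u$. As $V$ does not depend on $j$, the operator $H$ has infinitely many eigenvalues.

\emph{Failure of (ii).} Take $\mathcal E=\mathcal E_1$ and $\phi(t)=(1-\cos\sqrt t)/t$. Since $\kappa^2-1=i\delta\partial(\kappa+1)$, Lemma \ref{lm:E} and \eqref{eq:inter} give
\begin{equation}\label{eq:qn}
\|(H-1)^nu\|\le(\cc/n)^n.
\end{equation}
We claim that $w:=(H-1)u$ disappears as $t\to+\infty$ but does not belong to $\Hp(H)$.

As $H$ is dissipative, $|v|_\infty:=\lim_{t\to+\infty}\|e^{-itH}v\|$ is a continuous seminorm, invariant under the whole group $e^{-itH}$. Let $\xi$ be a linear form dominated by this seminorm. The function $t\mapsto\xi(e^{-it(H-1)}u)$ is bounded on $\R$, and by \eqref{eq:qn} it is entire of exponential type zero. So it is constant, and $\xi(w)=0$. By the Hahn--Banach theorem, $|w|_\infty=0$. (This is the usual argument for theorems of Katznelson--Tzafriri type \cite{KT}.)

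Suppose that $w\in\Hp(H)$. Let $f$ be given by Lemma \ref{lm:det} at $k_0=-1$, and let $\Omega\subset\C^-$ be a small disc tangent to $\R$ at $1$. On $\Omega$ we have $|z-1|^2\le\cc|\im z|$. Put $D(z):=(z-1)^2f(-\sqrt z)=BSO$. By \eqref{eq:unw} and \eqref{eq:Cramer}, $D\Res$ is bounded on $\Omega$. So Lemma \ref{lm:inner} gives $BOf_{v,w}\in\Ha^2(\Omega)$ for every $v$. On the other hand,
\begin{equation*}
f_{v,w}(z)=G\Big(\frac1{z-1}\Big),\qquad G(\zeta):=-\sum_{n\ge0}\zeta^{n+1}\langle v,(H-1)^nw\rangle,
\end{equation*}
and $G$ is entire of exponential type by \eqref{eq:qn}. In particular $f_{v,w}$ has no pole in $\Omega$, so $Of_{v,w}\in\Ha^2(\Omega)$. Then $\log|f_{v,w}|$ is majorized in $\Omega$ by the Poisson integral of an integrable function, which is $o(1/\eps)$ at $1-i\eps$. This means that
\begin{equation*}
\limsup_{y\to+\infty}y^{-1}\log|G(iy)|\le0.
\end{equation*}
Dissipativity gives $\|\Res(z)\|\le1/\im z$ in $\C^+$, so $|G(\zeta)|\le\cc|\zeta|^2$ for $\im\zeta\le-1$. By the Phragm\'en--Lindel\"of principle \cite[Theorem 6.2.4]{Boas}, $G(\zeta)/(\zeta+2i)^2$ is bounded in $\im\zeta\ge-1$. So $G$ is a polynomial of degree at most $2$ for every $v$, that is, $(H-1)^3u=0$.

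Since $u\ne0$, there is then a radial eigenfunction $u'$ with eigenvalue $1$. From $\im\langle u',Hu'\rangle=0$ we see that $u'$ vanishes on an annulus where $\im V<0$. Uniqueness for the radial equation gives $u'=0$, a contradiction. Thus $w\in\Hads^+(H)\setminus\Hp(H)$.

\emph{Failure of (iii).} We keep the same $V$ and $w$. Complex conjugation exchanges $H$ and $H^*$, so $\bar w\notin\Hp(H^*)$. Let $v\in\mathcal M(H)$. The function
\begin{equation*}
e^{it}\langle\bar w,e^{-itH}v\rangle=\int_{\R^d}v\;e^{-it(H-1)}w\dd x
\end{equation*}
belongs to $L^2(\R)$, and by \eqref{eq:qn} it is entire of exponential type zero. It vanishes by the Paley--Wiener theorem. Hence $\bar w\in\Hac(H)^\perp\setminus\Hp(H^*)$.
\end{proof}

\appendix

\section{Appendix to Section \ref{sec:results}}

Proposition \ref{prop:opt} rests on the fact that \eqref{eq:LAP} places little restriction on $H$.

\begin{lemma}\label{lm:univ}
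Let $T$ be a bounded operator with compact imaginary part on a separable Hilbert space $\mathcal K$. There is a bounded operator $H=H_0+CWC$ satisfying \eqref{eq:LAP}, unitarily equivalent to $T\oplus H_0$, with $\Sigma\subset\sigma(T)$.
\end{lemma}

\begin{proof}
By the Weyl--von Neumann theorem, $T=A+B$ with $B$ compact and $A$ self-adjoint and diagonal in some orthonormal basis. Choose finite-rank coordinate projections $0=P_0\le P_1\le\cdots$, tending to $1$, with $\|B-P_jBP_j\|\le4^{-j}$ for $j\ge1$. Let $\Lambda=\sum_{j\ge1}j^{-1}(P_j-P_{j-1})$. Writing $B$ as the sum of the terms $P_jBP_j-P_{j-1}BP_{j-1}$, we see that $B=\Lambda B'\Lambda$ with $\|B'\|\le\cc\sum j^24^{-j}$.

Let $h\ge0$ be the discrete Dirichlet Laplacian on $\ell^2(\{1,2,\dots\})$. Its resolvent satisfies $|\Res_h(z)_{mn}|\le\min(m,n)$, so $\gamma\Res_h(z)\gamma$ is uniformly bounded for $\gamma=\operatorname{diag}(2^{-n})$. Let $\pi$ be the projection onto the first coordinate, and $h'=(1-\pi)h(1-\pi)$. On $\mathcal K\otimes\ell^2$, set
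\begin{equation*}
H_0=A\otimes1+\Lambda^2\otimes h,\qquad C=\Lambda\otimes\gamma,\qquad H=A\otimes1+\Lambda^2\otimes h'+B\otimes\pi.
\end{equation*}
The operator $C$ is compact and injective. The operator $C\Res_0(z)C$ is a direct sum of operators of the form $\gamma\Res_h(z')\gamma$, so \eqref{eq:LAP} holds. The matrices $h'-h$ and $\pi$ have finitely many non-zero entries, so $H-H_0=CWC$ with $W$ bounded. Finally, splitting off the first coordinate of $\ell^2$ identifies $H$ with $T\oplus H_0$ and $C$ with $\frac12(\Lambda\oplus C)$. This gives $\Sigma\subset\sigma(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
We apply Lemma \ref{lm:univ}, noting that $H_0$ has no eigenvalue by \eqref{eq:LAP}.

For (i) and (ii), let $\mu\ne0$ be a compactly supported positive singular measure on $\R$, and $S(z)=\exp(i\int(s-z)^{-1}\dd\mu(s))$. On $\mathcal K=\Ha^2(\C^+)\ominus S\Ha^2(\C^+)$, define $T$ by $e^{-itT}=P_+e^{-it\lambda}|_{\mathcal K}$, $t\ge0$. This semigroup tends strongly to $0$. It is classical \cite{SNF} that $T$ is bounded, has an imaginary part of rank one, has no eigenvalue, and has spectrum $\supp\mu$. For $z\in\C^+$, the operator $\Res_{T^*}(z)$ is the compression to $\mathcal K$ of multiplication by $(1-S(\lambda)/S(z))/(\lambda-z)$. Hence
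\begin{equation*}
\im z\,\|\Res_T(\bar z)\|\le\frac2{|S(z)|}\le2\exp\int\frac{\mathrm d\mu(s)}{|s-z|}.
\end{equation*}
Taking $\mu=a\delta_0$ proves (i).

For (ii), $E$ contains a non-empty perfect set. Inside it we construct a Cantor set whose $n$th generation consists of $2^n$ intervals of length at most $r_n/2$, at mutual distances at least $2r_n$, where $2^nr_n\to0$. Let $\mu$ give mass $2^{-n}$ to each of them. If $\lambda,s\in\supp\mu$ and $|z-\lambda|=r_n$, then $|s-z|\ge\frac12\max(r_n,|s-\lambda|)$. Therefore
\begin{equation*}
r_n\int\frac{\mathrm d\mu(s)}{|s-z|}\le2\int\min\Big(1,\frac{r_n}{|s-\lambda|}\Big)\dd\mu(s)\longrightarrow2\mu(\{\lambda\})=0.
\end{equation*}

In (iii) and (iv), $\sigma(T)$ will be a null subset of $\R$. The second half of the proof of Theorem \ref{thm:ac}(i), with $\sigma(T)$ in place of $\Sigma$, then shows that $\mathcal K\perp\Hac(H)$. So \eqref{eq:ac} fails as soon as $\Hp(T^*)\ne\mathcal K$.

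For (iii), let $T^*e_n=w_ne_{n+1}$ on $\ell^2(\{1,2,\dots\})$, with decreasing weights such that $0<w_n\le2^{-n}\min(1,\inf_rr^nm(r))$. Then $T$ is compact and quasinilpotent, and $T^*$ has no eigenvalue. Since $\|T^n\|\le w_n$, the Neumann series gives $|z|\,\|\Res_T(z)\|\le1+m(|z|)$ for $|z|\le1$.

For (iv), take distinct points $\lambda_n\in E\setminus\{\lambda\}$ converging to some $\lambda\in E$. Let $A=\operatorname{diag}(\lambda_n)$ on $\ell^2$, choose $b\notin\Ran(A-\lambda)$, and set $T^*=\left(\begin{smallmatrix}A&b\\0&\lambda\end{smallmatrix}\right)$ on $\ell^2\oplus\C$. Then $\|\Res_T(z)\|\le\cc|\im z|^{-2}$ near $\R$. The point $\lambda$ is not an eigenvalue of $T^*$, so $\Hp(T^*)=\ell^2\ne\mathcal K$.
\end{proof}

\begin{remark}\label{rk:reading}
Let $\mathcal I$ be the Volterra operator on $L^2(0,1)$ and $T=e^{-3i\pi/4}\mathcal I^{1/4}$. This operator is compact, quasinilpotent and injective, with dense range. Its numerical range lies in the sector $|\arg z+3\pi/4|\le\pi/8$. So $e^{-itT}$ is a bounded analytic semigroup tending strongly to $0$. Lemma \ref{lm:univ} with $A=0$ gives an operator $H$ with $\sigma(H)\subset[0,\infty)$, without eigenvalues, and with $\|C\Res(z)CW\|\le\cc(1+|z|^{-1})$ for $\re z\ge0$. Yet $\Hads^+(H)\ne\{0\}$. A bound restricted to $\re z\in\sigma_{\mathrm{ess}}(H)$ is therefore not sufficient for \eqref{eq:ads}.
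\end{remark}

\end{document}
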